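\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\setenumerate[1]{label=(\thesection.\arabic*)}
\newcommand{\e}{\hfill{\tiny $\blacksquare$}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\title{{\bf $(2P_2,K_5)$-Free Graphs are 7-Colorable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that seven colors suffice for every $(2P_2,K_5)$-free graph, and we construct such a graph
on 19 vertices that needs seven colors. This determines the optimal $\chi$-bound for $2P_2$-free graphs
of clique number four. The optimal bound was previously known for clique number at most three,
where the last case is the theorem of Gaspers and Huang on $(2P_2,K_4)$-free graphs.
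Our argument is self-contained and includes a short new proof of their theorem.
As an application, we show that every $2P_2$-free graph with clique number $\omega\ge 3$ has chromatic
number at most $\binom{\omega}{2}+1$. This bound is attained for $\omega=3$ and $\omega=4$.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or multiple edges.
A graph {\em contains} $F$ if it has an induced subgraph isomorphic to $F$, and it is {\em $F$-free} otherwise.
It is {\em $(F_1,F_2)$-free} if it contains neither $F_1$ nor $F_2$.
We write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph of order $n$,
and $2P_2$ for the disjoint union of two edges. The {\em five-wheel} $W_5$ consists of a $C_5$,
its {\em rim}, and a vertex adjacent to the whole rim, its {\em hub}. The {\em claw} is the graph $K_{1,3}$.

The chromatic number, the clique number and the size of a largest stable set of a graph $G$ are denoted by
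$\chi(G)$, $\omega(G)$ and $\alpha(G)$. We let $\theta(G)$ be the least number of cliques whose union is $V(G)$.
If $\overline{G}$ is the complement of $G$, then $\chi(G)=\theta(\overline{G})$ and $\omega(G)=\alpha(\overline{G})$.
Moreover, $G$ is $2P_2$-free exactly when $\overline{G}$ is $C_4$-free.

Following Gy\'arf\'as \cite{Gy87}, we call $f$ a {\em $\chi$-binding function} for a hereditary class if
$\chi(G)\le f(\omega(G))$ for all graphs $G$ in the class.
Finding the smallest such function for $2P_2$-free graphs is one of the oldest problems of this kind, see \cite{Gy87,SS20}.
Wagon \cite{Wa80} proved in 1980 that $\binom{\omega+1}{2}$ is a $\chi$-binding function for this class.
The five-cycle shows that his bound is exact for $\omega=2$.
The case $\omega=3$ remained open until Gaspers and Huang \cite{GH19} showed that the optimal bound is 4.
Their theorem can be combined with Wagon's argument, and this leads to the bound
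$\binom{\omega+1}{2}-2\lfloor \omega/3\rfloor$, see Gei{\ss}er \cite{Ge22}.
For $\omega=4$ this gives 8 colors, while the complete join of two five-cycles needs 6.
Earlier bounds for $(2P_2,K_5)$-free graphs and related classes were given by Karthick and Mishra \cite{KM18}.

Our main result settles the case $\omega=4$.

\begin{theorem}\label{thm:main}
Every $(2P_2,K_5)$-free graph is $7$-colorable. Moreover, there is a $(2P_2,K_5)$-free graph on $19$ vertices
that is not $6$-colorable.
\end{theorem}

Thus the smallest $\chi$-binding function for $2P_2$-free graphs takes the values $1,3,4,7$ at $\omega=1,2,3,4$.

\medskip
\noindent {\bf An application.}
The lemma behind the upper bound saves one color over Wagon's bound each time the clique number grows.
This yields a single bound that contains both the theorem of \cite{GH19} and the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
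Let $k\ge 3$. If $G$ is $2P_2$-free and $\omega(G)\le k$, then $\chi(G)\le \binom{k}{2}+1$.
\end{theorem}

The bound is attained for $k=3$ and $k=4$, and it is smaller than $\binom{k+1}{2}-2\lfloor k/3\rfloor$ for every $k\ge 4$.
We do not determine the optimal bound for any $k\ge 5$. For $k=5$ our results place it between 8 and 11,
where the lower bound comes from adding a vertex adjacent to all vertices of the graph in Theorem~\ref{thm:main}.

\medskip
All our proofs take place in the complement. For a vertex $v$ of a graph $H$, let $N(v)$ be its set of neighbors, and let
\[
N[v]=N(v)\cup\{v\},\qquad M(v)=V(H)\setminus N[v].
\]
We identify a set of vertices with the subgraph that it induces, and we allow cliques to be empty.
A vertex $v$ is {\em $s$-simplicial} if $N[v]$ is a union of $s$ cliques, and {\em simplicial} if it is 1-simplicial.
We shall prove the following three statements.
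\begin{itemize}
\item Every $C_4$-free graph $H$ with $\alpha(H)\le 3$ has $\theta(H)\le 4$ (Lemma~\ref{lem:four}).
\item Every nonempty $C_4$-free graph $H$ with $\alpha(H)\le 4$ has a 3-simplicial vertex (Lemma~\ref{lem:key}).
\item There is a $C_4$-free graph $J$ on 19 vertices with $\alpha(J)=4$ and $\theta(J)\ge 7$ (Lemma~\ref{lem:example}).
\end{itemize}
The theorems follow from these statements and the elementary observation \ref{itm:lift} below.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
We first show that, for $k\ge 4$, every nonempty $C_4$-free graph $H$ with $\alpha(H)\le k$ has a $(k-1)$-simplicial vertex.
For $k=4$ this is Lemma~\ref{lem:key}. Let $k\ge 5$. We may assume that $H$ is not complete, so $M(x)\neq\emptyset$ for some $x$.
Since $\alpha(M(x))\le k-1$, induction gives a $(k-2)$-simplicial vertex of $M(x)$.
By \ref{itm:lift}, it is $(k-1)$-simplicial in $H$.

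Next we show that $\theta(H)\le\binom{k}{2}+1$ whenever $H$ is $C_4$-free, $\alpha(H)\le k$ and $k\ge 3$.
For $k=3$ this is Lemma~\ref{lem:four}. For $k\ge 4$ and nonempty $H$, take a $(k-1)$-simplicial vertex $v$. By induction,
\[
\theta(H)\le \theta(N[v])+\theta(M(v))\le (k-1)+\binom{k-1}{2}+1=\binom{k}{2}+1.
\]
Taking $H=\overline{G}$ proves Theorem~\ref{thm:general}. The case $k=4$ and the graph $\overline{J}$ give Theorem~\ref{thm:main}.
\end{proof}

Lemma~\ref{lem:four} is the theorem of Gaspers and Huang. Their proof analyzes the neighborhoods of four fixed subgraphs
and uses the theorem of Chudnovsky, Robertson, Seymour and Thomas \cite{CRST10} on $K_4$-free graphs without odd holes.
We include a different proof because it follows quickly from the tools needed for Lemma~\ref{lem:key}.
The main tool is that a nonempty $C_4$-free graph with $\alpha\le 3$ has a 2-simplicial vertex unless it is
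a blow-up of the icosahedron.

Our starting observation \ref{itm:common} is the one on which Wagon's proof rests.
Vertices that are 2-simplicial are a familiar tool for even-hole-free graphs \cite{CS23}.
Subgraphs of the icosahedron also occur in the work of Robin and Talon \cite{RT26} on the clique-width of
$C_4$-free graphs with $\alpha\le 3$.

Section~\ref{sec:pre} collects basic facts on $C_4$-free graphs.
Section~\ref{sec:ico} shows how the icosahedron arises.
Lemmas~\ref{lem:four}, \ref{lem:key} and~\ref{lem:example} are proved in Sections~\ref{sec:four}, \ref{sec:key} and~\ref{sec:example}, in this order.

\section{Preliminaries}\label{sec:pre}

Two disjoint sets of vertices are {\em complete} to each other if all edges between them are present, and
{\em anti-complete} if none is. A vertex is {\em universal} if it is adjacent to all other vertices.
For a set $S$ of vertices, let $N_S(v)=N(v)\cap S$ and $N_S[v]=N[v]\cap S$.

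A {\em blow-up} of a graph $F$ is a graph whose vertex set can be partitioned into nonempty cliques $B_p$ for $p\in V(F)$,
called {\em bags}, and a possibly empty set $Z$ of universal vertices, such that distinct bags $B_p$ and $B_q$ are complete
if $pq\in E(F)$ and anti-complete otherwise. Note that this definition allows universal vertices.

Every $C_4$-free graph $H$ has the following properties.

\begin{enumerate}
\item The common neighbors of two nonadjacent vertices form a clique. In other words, a vertex adjacent to two nonadjacent
vertices is adjacent to all their other common neighbors.\label{itm:common}

Two nonadjacent common neighbors would complete an induced $C_4$. \e

\item If $Q$ is a clique and $a,b\notin Q$ are adjacent, then one of $N_Q(a)$ and $N_Q(b)$ includes the other.\label{itm:nested}

If $p\in N_Q(a)\setminus N_Q(b)$ and $q\in N_Q(b)\setminus N_Q(a)$, then $\{a,p,q,b\}$ induces a $C_4$. \e

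\item For every vertex $x$ we have $\alpha(M(x))\le\alpha(H)-1$, and every $s$-simplicial vertex of $M(x)$ is
$(s+1)$-simplicial in $H$.\label{itm:lift}

The vertex $x$ can be added to any stable set of $M(x)$. If $v\in M(x)$, then $N[v]\setminus M(x)=N(v)\cap N(x)$
is a clique by \ref{itm:common}. \e
\end{enumerate}

The structure of $C_4$-free graphs with $\alpha=2$ is known, see Gy\'arf\'as and S\'ark\"ozy \cite{GS15}.
We give a proof of the form that we need.

\begin{lemma}\label{lem:two}
Let $H$ be a $C_4$-free graph with $\alpha(H)=2$. Then either $H$ is a union of two cliques and has two nonadjacent
simplicial vertices, or $H$ is a blow-up of $C_5$. In particular, if $H$ contains a $C_5$, then it is a blow-up of $C_5$.
\end{lemma}

\begin{proof}
Suppose first that $V(H)$ is partitioned into cliques $Q$ and $Q'$.
Choose $u\in Q$ with fewest neighbors in $Q'$, and $v\in Q'$ with fewest neighbors in $Q$.
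By \ref{itm:nested}, $N_{Q'}(u)$ is complete to $Q$ and $N_Q(v)$ is complete to $Q'$. Hence $u$ and $v$ are simplicial.
Since $H$ is not complete, $u$ has a non-neighbor in $Q'$, and so $u\notin N_Q(v)$.

Otherwise $\overline{H}$ is not bipartite. A shortest odd cycle of $\overline{H}$ is induced, and it has length five because
$\overline{H}$ is $(2P_2,K_3)$-free. So $H$ has an induced cycle $C=c_0c_1c_2c_3c_4$, with indices modulo 5.
Let $w\notin C$. The non-neighbors of $w$ on $C$ form a clique, so $w$ is adjacent to three consecutive vertices of $C$.
If it is adjacent to four, then it is adjacent to all five by \ref{itm:common}.
Therefore $V(H)$ is partitioned into the sets
\[
B_i=\{w: N_C[w]=\{c_{i-1},c_i,c_{i+1}\}\}\qquad\text{and}\qquad Z=\{w: N_C(w)=C\}.
\]
The set $B_i\cup Z$ is a clique by \ref{itm:common}. The set $B_i\cup B_{i+1}$ is a clique because it lies in $M(c_{i+3})$.
Finally, an edge between $B_i$ and $B_{i+2}$ would form an induced $C_4$ with $c_{i+3}$ and $c_{i+4}$.
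\end{proof}

We shall use two properties of a blow-up $F$ of $C_5$.

\begin{enumerate}
\setcounter{enumi}{3}
\item If $a,b\in V(F)$ are nonadjacent, then the bags can be named $A_1,P_0,B_1,B_2,A_2$ in cyclic order so that $a\in A_1$ and $b\in B_1$.
In $F$ we then have $M(b)=A_1\cup A_2$, $M(a)=B_1\cup B_2$ and $N(a)\cap N(b)=P_0\cup Z$.\label{itm:bags}

Neither $a$ nor $b$ is universal, so they lie in two nonconsecutive bags. The rest follows from the definition. \e

\item Every induced $P_4$ in $F$ extends to an induced $C_5$ in $F$.\label{itm:extend}

A $P_4$ has no universal vertex and no two vertices with the same closed neighborhood. So it meets four different bags,
and we can add any vertex of the fifth bag. \e
\end{enumerate}

\section{Find an icosahedron}\label{sec:ico}

In this section we describe the $C_4$-free graphs with $\alpha\le 3$ that have no 2-simplicial vertex.
The {\em icosahedron} $I$ has vertices $t$, $t'$, $a_i$ and $b_i$, with indices modulo 5, and edges
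\[
ta_i,\quad a_ia_{i+1},\quad a_ib_i,\quad a_ib_{i+1},\quad b_ib_{i+1},\quad b_it',
\]
see Figure~\ref{fig:ico}. It is vertex-transitive. For every vertex $p$, the set $N(p)$ induces a $C_5$ and $M(p)$ induces a $W_5$.
The hub of this wheel is the {\em antipode} $p^*$ of $p$, and it is at distance three from $p$.
We have $t^*=t'$, $b_i^*=a_{i+2}$ and $p^{**}=p$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85,vertex/.style={draw,circle,fill=white,minimum size=16pt,inner sep=1pt}]
\node[vertex] (t) at (0,0) {$t$};
\foreach \i in {0,...,4}{
  \node[vertex] (a\i) at ({126+72*\i}:1.3) {$a_{\i}$};
  \node[vertex] (b\i) at ({90+72*\i}:2.9) {$b_{\i}$};
}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/0}{
  \draw (t)--(a\i) (a\i)--(a\j) (a\i)--(b\i) (a\i)--(b\j) (b\i)--(b\j);
}
\end{tikzpicture}
\caption{The icosahedron $I$. The vertex $t'$, whose neighbors are $b_0,\dots,b_4$, is not drawn.}
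\label{fig:ico}
\end{figure}

\begin{lemma}\label{lem:rigid}
Let $H$ be a $C_4$-free graph with $\alpha(H)\le 3$. If $H$ contains $I$, then $H$ is a blow-up of $I$.
\end{lemma}

\begin{proof}
We first determine how a vertex can attach to an arbitrary induced copy of $I$.

\begin{enumerate}
\item If $w\notin I$, then $N_I(w)=I$ or $N_I(w)=N_I[p]$ for some $p\in I$.\label{itm:attach}

Let $T=N_I(w)$. Suppose that $t\notin T$. Since $w$ and $t$ are nonadjacent and $\alpha(H)\le 3$, the vertices $b_i$ outside $T$ form a clique.
So $T$ contains three consecutive vertices $b_i$, and $t'\in T$ by \ref{itm:common}.
By vertex-transitivity, $p^*\in T$ for every $p\in I\setminus T$.

Assume that $T\neq I$. By symmetry we may take $t\notin T$ and $t',b_4,b_0,b_1\in T$.
Suppose that $T$ contains $b_2$ or $b_3$. Then it contains both by \ref{itm:common}.
If $a_i\in T$, then $a_{i+1}\in T$, because $a_{i+1}$ is a common neighbor of $a_i$ and $b_{i+2}$.
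Then $T$ contains every $a_i$ and hence $t$, a contradiction. So $T=N_I[t']$.

Suppose now that $b_2,b_3\notin T$. Then their antipodes $a_4$ and $a_0$ are in $T$.
Since $T\cap N(t)$ is a clique by \ref{itm:common}, no other $a_i$ is in $T$. So $T=N_I[b_0]$. \e
\end{enumerate}

Fix a copy of $I$. By \ref{itm:attach}, $V(H)$ is partitioned into the sets $B_p=\{w:N_I[w]=N_I[p]\}$ for $p\in I$ and
$Z=\{w:N_I(w)=I\}$. If $p$ and $q$ are equal or adjacent, then $N_I(p)\cap N_I(q)$ contains two nonadjacent vertices.
Both are complete to $B_p\cup B_q\cup Z$, so this set is a clique by \ref{itm:common}.

Let $p$ and $q$ be distinct and nonadjacent, and suppose that $w\in B_p$ is adjacent to $w'\in B_q$.
Then $w\neq p$ and $w'\neq q$. The set $(I\setminus\{p\})\cup\{w\}$ induces another icosahedron, and $w'$ has exactly seven neighbors in it.
This contradicts \ref{itm:attach}. So $B_p$ and $B_q$ are anti-complete.
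\end{proof}

\begin{lemma}\label{lem:find}
Let $H$ be a $C_4$-free graph with $\alpha(H)=3$. If $M(x)$ contains a $C_5$ for every vertex $x$ that lies in a stable set of size three,
then $H$ contains $I$.
\end{lemma}

\begin{proof}
Every vertex of an induced $C_5$ in $M(x)$ lies in a stable set of size three.
So we may delete all vertices that lie in no such set. By Lemma~\ref{lem:two}, $M(x)$ is then a blow-up of $C_5$ for every vertex $x$.

\begin{enumerate}
\setcounter{enumi}{1}
\item $H$ is claw-free.\label{itm:claw}

Suppose that $v$ has pairwise nonadjacent neighbors $y_1,y_2,y_3$. Let $C=c_0c_1c_2c_3c_4$ be an induced cycle in $M(v)$.
Each $c_i$ is adjacent to at least one $y_j$ since $\alpha(H)=3$, and to at most one by \ref{itm:common}.
Each set $N_C(y_j)$ is a clique, since it is anti-complete to the other two of $y_1,y_2,y_3$.
So we may assume that
\[
N_C(y_1)=\{c_1,c_2\},\qquad N_C(y_2)=\{c_3,c_4\},\qquad N_C(y_3)=\{c_0\}.
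\]
Apply \ref{itm:extend} to the path $c_1c_2c_3c_4$ in $M(y_3)$. We obtain a vertex $p\in M(y_3)$ that is adjacent to $c_1,c_4$ and
nonadjacent to $c_2,c_3$. Note that $p\notin\{v,c_0,y_1,y_2\}$. By \ref{itm:common}, $p$ is adjacent to $c_0$.
Neither $\{p,y_1,y_3,c_3\}$ nor $\{p,y_2,y_3,c_2\}$ is stable, so $p$ is adjacent to $y_1$ and $y_2$.
Hence $p$ is adjacent to $v$ by \ref{itm:common}. Now $\{v,p,c_0,y_3\}$ induces a $C_4$, a contradiction. \e
\end{enumerate}

Fix a vertex $t$ and an induced cycle $C=b_0b_1b_2b_3b_4$ in $M(t)$.

\begin{enumerate}
\setcounter{enumi}{2}
\item If $y\in N(t)$, then $N_C(y)$ is empty or consists of two consecutive vertices.\label{itm:trace}

Two nonadjacent vertices of $N_C(y)$ together with $t$ would give a claw with center $y$.
If $N_C(y)=\{b_i\}$, then there is a claw with center $b_i$. Both contradict \ref{itm:claw}. \e

\item For each $i$ there is a vertex $a_i\in N(t)$ with $N_C(a_i)=\{b_i,b_{i+1}\}$.\label{itm:ring}

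The blow-up $M(b_{i-1})$ contains the nonadjacent vertices $t$ and $b_{i+1}$. So $t$ lies in one of its bags, and
has two nonadjacent neighbors $y,y'\in M(b_{i-1})$. The sets $N_C(y)$ and $N_C(y')$ are disjoint by \ref{itm:common}.
The vertices of $C$ outside these two sets form a clique, since $\alpha(H)=3$.
By \ref{itm:trace}, the two sets are therefore disjoint edges of $C-b_{i-1}$. One of them is $\{b_i,b_{i+1}\}$. \e
\end{enumerate}

The vertices $a_i$ and $a_{i+1}$ are adjacent, being common neighbors of $t$ and $b_{i+1}$.
The vertices $a_i$ and $a_{i+2}$ are nonadjacent, for otherwise $\{a_i,b_{i+1},b_{i+2},a_{i+2}\}$ induces a $C_4$.
We have thus found the eleven vertices of Figure~\ref{fig:ico}.

Apply \ref{itm:extend} to the path $b_2a_2a_3b_4$ in $M(a_0)$. We obtain a twelfth vertex $t'$ that is adjacent to $b_2,b_4$
and nonadjacent to $a_0,a_2,a_3$. It is adjacent to $b_3$ by \ref{itm:common}, and nonadjacent to $t$ by \ref{itm:trace}.
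It is nonadjacent to $a_1$ and $a_4$, since neither $\{t',a_1,a_2,b_3\}$ nor $\{t',a_4,a_3,b_3\}$ induces a $C_4$.
It is adjacent to $b_1$ and $b_0$, since neither $\{t',b_1,a_2,a_4\}$ nor $\{t',b_0,a_1,a_3\}$ is stable.
So the twelve vertices induce $I$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $H$ be a nonempty $C_4$-free graph with $\alpha(H)\le 3$ that is not a blow-up of $I$. Then $H$ has a $2$-simplicial vertex.
If $\alpha(H)=3$, then there is a vertex $x$ such that the graph $M(x)$ has two nonadjacent simplicial vertices.
\end{lemma}

\begin{proof}
If $\alpha(H)=1$, there is nothing to prove. If $\alpha(H)=2$, then some $M(x)$ is a nonempty clique, and its vertices are
2-simplicial in $H$ by \ref{itm:lift}. Let $\alpha(H)=3$. By Lemmas~\ref{lem:rigid} and~\ref{lem:find}, there is a vertex $x$
such that $\alpha(M(x))=2$ and $M(x)$ is $C_5$-free. By Lemma~\ref{lem:two}, $M(x)$ has two nonadjacent simplicial vertices.
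They are 2-simplicial in $H$ by \ref{itm:lift}.
\end{proof}

\section{Cover by four cliques}\label{sec:four}

In this section we deduce the theorem of Gaspers and Huang \cite{GH19} from Lemma~\ref{lem:three}.

\begin{lemma}\label{lem:four}
Let $H$ be a $C_4$-free graph. If $\alpha(H)\le 3$, then $\theta(H)\le 4$.
\end{lemma}

\begin{proof}
A universal vertex can be added to any clique, so we may assume that $H$ has none.
If $\alpha(H)\le 2$, then $\theta(H)\le 3$ by Lemma~\ref{lem:two}.
If $H$ is a blow-up of $I$, then the triangles $ta_0a_1$, $a_2a_3b_3$, $a_4b_4b_0$ and $t'b_1b_2$ give a cover by four cliques.
By Lemma~\ref{lem:three}, we may therefore assume that there is a stable set $S=\{u,v,x\}$ such that $u$ and $v$ are simplicial in $M(x)$.
Both $u$ and $v$ are 2-simplicial in $H$, so we are done if $M(u)$ or $M(v)$ is a union of two cliques.
By Lemma~\ref{lem:two}, we may assume that both are blow-ups of $C_5$.

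Since $\alpha(H)=3$, the following sets partition $V(H)$:
\begin{align*}
A&=\{w:N_S[w]=\{u\}\}, & P&=\{w:N_S[w]=\{u,x\}\},\\
B&=\{w:N_S[w]=\{v\}\}, & Q&=\{w:N_S[w]=\{v,x\}\},\\
X&=\{w:N_S[w]=\{x\}\}, & R&=\{w:N_S[w]=\{u,v\}\},\\
W&=\{w:N_S[w]=S\}.
\end{align*}
We apply \ref{itm:bags} twice. The bags of $M(v)=A\cup P\cup X$ are $A_1,P_0,X_1,X_2,A_2$ in cyclic order, where
\[
u\in A_1,\quad x\in X_1,\quad A=A_1\cup A_2,\quad X=X_1\cup X_2,\quad P_0\subseteq P.
\]
The bags of $M(u)=B\cup Q\cup X$ are $B_1,Q_0,Y_1,Y_2,B_2$ in cyclic order, where
\[
v\in B_1,\quad x\in Y_1,\quad B=B_1\cup B_2,\quad X=Y_1\cup Y_2,\quad Q_0\subseteq Q.
\]
In particular, $X$ is anti-complete to $A_1\cup B_1$, and $X_1\cap Y_1$ is anti-complete to $A\cup B$.

\begin{enumerate}
\item Each of the following sets is a clique:\label{itm:cliques}
\begin{gather*}
X,\quad P\cup A_1,\quad P\cup X_1,\quad A_2\cup X_2,\quad Q\cup B_1,\quad Q\cup Y_1,\quad B_2\cup Y_2,\\
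A\cup R,\quad B\cup R,\quad P\cup W,\quad Q\cup W,\quad R\cup W.
\end{gather*}

The sets in the first line are cliques of the two blow-ups. The sets $A\cup R$ and $B\cup R$ are the closed neighborhoods
of $u$ and $v$ in $M(x)$. The last three sets are cliques by \ref{itm:common}. \e

\item $W$ is anti-complete to $A_2\cup X_2\cup B_2\cup Y_2$.\label{itm:W}

Suppose not. By the symmetry between $u$ and $v$, assume that $w\in W$ has a neighbor in $A_2\cup X_2$.
Since $w$ is complete to $P\cup\{u,x\}$, it has neighbors in four of the five bags of $M(v)$.
By \ref{itm:common}, $w$ is complete to a bag whenever it has neighbors in the two bags next to it.
So $w$ is complete to the fifth bag, and then to every bag. Hence $w$ is complete to $M(v)$, and in particular to $Y_2$.
The same argument now shows that $w$ is complete to $M(u)$. Since $R\cup W$ is a clique, $w$ is universal, a contradiction. \e
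\end{enumerate}

We distinguish two cases, and we use \ref{itm:cliques} in both without further mention.

\case{1} Some $w\in W$ has a non-neighbor $x'\in X_1\cap Y_1$.

Let $A'=N_A(w)$ and $B'=N_B(w)$. By \ref{itm:W}, $A'\subseteq A_1$ and $B'\subseteq B_1$.
Take $a\in A_2$ and $b\in B_2$. They are adjacent because $\{a,b,w,x'\}$ is not stable.
So the subset $A\cup B\cup\{w\}$ of $M(x')$ contains the induced five-cycle $uwvba$.
By Lemma~\ref{lem:two} it is a blow-up of $C_5$, and by \ref{itm:bags} its bags are
$A'$, $\{w\}$, $B'$, $B\setminus B'$, $A\setminus A'$ in cyclic order.
Therefore $H-W$ is covered by the four cliques
\[
X,\qquad (A\setminus A')\cup(B\setminus B')\cup R,\qquad P\cup A',\qquad Q\cup B'.
\]
Suppose that $w'\in W$ has a non-neighbor $a'\in A'$ and a non-neighbor $b'\in B'$.
Since $A'$ and $B'$ are anti-complete, \ref{itm:W} shows that $w',a',b'$ and any vertex of $X_2$ form a stable set, a contradiction.
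So each vertex of $W$ is complete to $A'$ or to $B'$, and can be added to the third or the fourth clique.

\case{2} $W$ is complete to $X_1\cap Y_1$. This includes the case $W=\emptyset$.

If $X_1\subseteq Y_1$, then $H$ is covered by the four cliques
\[
P\cup A_1,\qquad A_2\cup X_2,\qquad Q\cup X_1\cup W,\qquad B\cup R.
\]
The case $Y_1\subseteq X_1$ is symmetric. So assume that neither of $X_1$ and $Y_1$ includes the other. The same then holds for $X_2$ and $Y_2$.
Take $p\in P_0$, $q\in Q_0$, $a\in A_2$ and $b\in B_2$. Their neighborhoods in the clique $X$ are $X_1$, $Y_1$, $X_2$ and $Y_2$, respectively.
By \ref{itm:nested}, none of $pq$, $ab$, $pa$ and $qb$ is an edge.
Since $\{p,q,a,b\}$ is not stable, we may assume by symmetry that $pb$ is an edge.
As $x\in X_1\setminus Y_2$, it follows from \ref{itm:nested} that $Y_2\subseteq X_1$, and so $X=X_1\cup Y_1$.
Moreover $W=\emptyset$, because for $w\in W$ the set $\{w,p,b,v\}$ would induce a $C_4$ by \ref{itm:W}.
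Now $H$ is covered by the four cliques
\[
P\cup X_1,\qquad Q\cup Y_1,\qquad A\cup R,\qquad B. \qedhere
\]
\end{proof}

\section{Eliminate the icosahedron}\label{sec:key}

In this section we prove the key lemma. In a counterexample, every nonempty set $M(x)$ would be a blow-up of $I$.
We show that three of these blow-ups cannot fit together.

\begin{lemma}\label{lem:key}
Let $H$ be a nonempty $C_4$-free graph. If $\alpha(H)\le 4$, then $H$ has a $3$-simplicial vertex.
\end{lemma}

\begin{proof}
We begin with a property of blow-ups of $I$.

\begin{enumerate}
\item Let $F$ be a blow-up of $I$. Let $D$ be an induced five-wheel in $F$ with hub $h$, and let $v\in V(F)\setminus D$ be anti-complete to $D$.
Then every common neighbor of $v$ and $h$ in $F$ is universal in $F$. Moreover, for each edge $cc'$ of the rim of $D$,
some neighbor $y$ of $v$ in $F$ has $N_D(y)=\{c,c'\}$.\label{itm:wheel}

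The graph $D\cup\{v\}$ has no universal vertex and no two vertices with the same closed neighborhood.
So its seven vertices lie in distinct bags. By vertex-transitivity, assume that $v\in B_t$.
Then $h\in B_{t'}$, and the rim has one vertex in each bag $B_{b_i}$.
The first assertion holds because $t$ and $t'$ are at distance three in $I$.
For the second, if $c\in B_{b_i}$ and $c'\in B_{b_{i+1}}$, take any $y\in B_{a_i}$. \e
\end{enumerate}

Suppose that $H$ has no 3-simplicial vertex. By \ref{itm:lift}, each graph $M(x)$ has $\alpha(M(x))\le 3$ and has no 2-simplicial vertex.
By Lemma~\ref{lem:three}, $M(x)$ is a blow-up of $I$ whenever it is nonempty.
Since $H$ is not complete, there are a vertex $v$ and an induced icosahedron in $M(v)$.
Label the vertices of this icosahedron as in Section~\ref{sec:ico}.

The blow-up $M(t)$ contains $v$ and the wheel with hub $t'$ and rim $b_0b_1b_2b_3b_4$.
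By \ref{itm:wheel}, there is a vertex $y$ that is adjacent to $v,b_0,b_1$ and nonadjacent to $t',b_2,b_3,b_4$.
The vertex $y$ is not adjacent to $a_2$, for otherwise $\{y,b_1,b_2,a_2\}$ induces a $C_4$.

The blow-up $M(a_2)$ therefore contains $y$. It also contains $v$ and the wheel with hub $b_0$ and rim $t'b_1a_0a_4b_4$.
Since $y$ is adjacent to $v$ and $b_0$, it is universal in $M(a_2)$ by \ref{itm:wheel}.
But $t'\in M(a_2)$ is not adjacent to $y$, a contradiction.
\end{proof}

\section{Attain the bound}\label{sec:example}

In this section we construct the graph $J$. Its vertex set is $\mathbb{Z}_{15}\cup\{p_0,p_1,p_2,z\}$.
For $r\in\{0,1,2\}$, let $L_r=\{i\in\mathbb{Z}_{15}: i\equiv r \pmod 3\}$. The edges of $J$ are the following.
\begin{itemize}
\item Two vertices $i,j\in\mathbb{Z}_{15}$ are adjacent if $i-j\in\{\pm1,\pm2,\pm3\}$.
\item Each $p_r$ is adjacent to the five vertices of $L_r$.
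\item The vertex $z$ is adjacent to $p_0$, $p_1$ and $p_2$.
\end{itemize}
Each set $L_r$ induces a $C_5$. Powers of cycles are standard examples of $C_4$-free graphs, see \cite{GS15},
and the way the four extra vertices are attached resembles Mycielski's construction \cite{My55}.

\begin{lemma}\label{lem:example}
The graph $J$ is $C_4$-free, $\alpha(J)=4$ and $\theta(J)\ge 7$.
\end{lemma}

\begin{proof}
We verify the three assertions in turn.

\begin{enumerate}
\item $J$ is $C_4$-free.

It is enough to check that the common neighbors of any two nonadjacent vertices form a clique.
The table lists all nonadjacent pairs. In it $i\in L_r$ and $s\neq r$.
\[
\begin{array}{l|l}
\text{nonadjacent pair} & \text{common neighbors}\\ \hline
i,\ i+4 & i+1,\ i+2,\ i+3\\
i,\ i+5 & i+2,\ i+3\\
i,\ i+6 & i+3,\ p_r\\
i,\ i+7 & \text{none}\\
p_r,\ i+1 & i,\ i+3\\
p_r,\ i+2 & i,\ i+3\\
p_r,\ p_s & z\\
z,\ i & p_r
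\end{array}
\]
Every set in the right column is a clique. \e

\item $\alpha(J)=4$.

The set $\{z,0,4,8\}$ is stable. Let $S$ be any stable set. Any two elements of $S\cap\mathbb{Z}_{15}$ are at cyclic distance
at least four, so $|S\cap\mathbb{Z}_{15}|\le 3$. Hence $|S|\le 4$ if $S$ contains at most one of $p_0,p_1,p_2,z$.
Otherwise $z\notin S$. If $S$ contains exactly two of $p_0,p_1,p_2$, then the rest of $S$ lies in one five-cycle $L_r$, and again $|S|\le 4$.
If it contains all three, then $|S|=3$. \e

\item $J$ is not a union of six cliques.

Call a set of four consecutive elements of $\mathbb{Z}_{15}$ an {\em interval}.
A clique of $\mathbb{Z}_{15}$ that contains $i$ lies in $\{i-3,\dots,i+3\}$. Two members of this sequence are adjacent
only if they are at most three places apart. So every clique of $\mathbb{Z}_{15}$ lies in an interval.

Suppose that six cliques cover $J$. One of them contains $z$, and so it is a subset of $\{z,p_r\}$ for some $r$.
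By symmetry, let $r=0$. Two further cliques $Q_1$ and $Q_2$ contain $p_1$ and $p_2$, respectively, and
$Q_s\cap\mathbb{Z}_{15}\subseteq L_s$ for $s=1,2$.
Each of the other three cliques meets $\mathbb{Z}_{15}$ in a subset of an interval.
Let $T$ be the set of elements of $\mathbb{Z}_{15}$ outside these three intervals.
Then $|T|\ge 3$ and $T\subseteq Q_1\cup Q_2$. In particular, $T\cap L_0=\emptyset$.

One of $Q_1$ and $Q_2$ contains two elements of $T$. They are adjacent and congruent modulo 3, so they are $i$ and $i+3$ for some $i$.
Every interval that contains $i+1$ or $i+2$ also contains $i$ or $i+3$. Hence $i+1,i+2\in T$.
But one of $i,i+1,i+2$ lies in $L_0$, a contradiction. \e
\end{enumerate}
This proves the lemma.
\end{proof}

\end{document}
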